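\documentclass[letterpaper,11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\theorembodyfont{\slshape}
\newtheorem{theor}{Theorem}
\newtheorem{conjc}[theor]{Conjecture}
\newtheorem{lemma}[theor]{Lemma}

\newenvironment{proof}{\noindent{\scshape Proof.}}{\hspace{2mm}$\square$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ep}{\epsilon}
\newcommand{\ind}{\mathbf 1}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{Ties decide the outcome of the spatial majority rule model \\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the spatial majority rule model of Lanchier and Neufer, each $n \times \cdots \times n$ block of $\Z^d$ adopts at rate one the opinion held by most of its vertices, and ties go to opinion~1. They conjectured that opinion~1 wins whenever $n$ is even, and proved it when $d = 1$ and when $d = n = 2$. We prove that, for every even $n$ and every $d$, opinion~1 wins from all product measures with density at least $p_0$, where $p_0 < 1/2$. The same is true when ties favor opinion~1 by an arbitrarily small margin. We also prove that a finite set of vertices with opinion~0 dies out almost surely, for all $n$ and $d$. The conjecture remains open for sparse initial configurations.
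\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{sec:intro}

When the long-term behavior of an opinion model on $\Z^d$ is understood in every dimension, this is usually thanks to a dual system of random walks or to an energy that decreases along the dynamics. Models in which a whole group follows its majority offer neither. This article deals with one of the simplest models of this kind. Our main result says that, starting from independent fair opinions, the opinion favored in the case of a tie takes over the lattice, whatever the dimension and however large the groups. We first recall the model and what is known about it.

\medskip
\noindent {\bf The majority rule model} --
Galam \cite{galam} proposed to describe public debates by repeatedly selecting a group of agents, all of whom adopt the opinion of the majority of the group. Lanchier and Neufer \cite{LN} introduced the following spatial version. Fix integers $d \geq 1$ and $n \geq 2$, and call \emph{hyperedges} the blocks
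$$ h_x \ = \ x + \{0, 1, \ldots, n - 1\}^d, \qquad x \in \Z^d. $$
A configuration is a function $\eta : \Z^d \to \{0, 1\}$, which we identify with the set of vertices with opinion~1. Each hyperedge $h$ is updated at rate one, and the update is
$$ \eta \ \to \ \eta \cup h \quad \hbox{if} \ \card (\eta \cap h) \geq n^d / 2, \qquad \eta \ \to \ \eta \setminus h \quad \hbox{otherwise}. $$
The two opinions play the same role when $n$ is odd. When $n$ is even, ties are the only source of asymmetry.

It is proved in \cite{LN} that opinion~1 wins when $d = 1$ and $n$ is even, and when $d = n = 2$, and that the system clusters when $d = 1$ and $n$ is odd. The proofs in the even case compute the drift of a front described by one or three integers. To our knowledge, no other pair $(n, d)$ has been treated since. Lanchier and Taylor \cite{LT} analyzed in all dimensions the variant in which a hyperedge adopts each opinion with probability equal to its frequency, which is dual to coalescing random walks. Lattice majority rules with groups of odd size have been studied in the physics literature, by simulation when $d \geq 2$, see \cite{CR, KR}.

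\medskip
\noindent {\bf Zero-temperature Glauber dynamics} --
The closest model with single-vertex updates is the one in which a vertex follows the majority of its nearest neighbors. With fair ties and $d \geq 2$, Fontes, Schonmann and Sidoravicius \cite{FSS} proved that an opinion wins if its initial density is close to one. Damron, Petrov and Sivakoff \cite{DPS} proved that it wins from any given positive density if it gets the ties with probability close enough to one. Both works use that a finite cluster never leaves a box containing it and is eroded in polynomial time. In the majority rule model with $n \geq 3$, a single block of either opinion can spread arbitrarily far, and no such erosion estimate is available.

\medskip
\noindent {\bf Influences} --
We do not follow interfaces at all. Instead, we view the opinion of the origin at time $t$ as a Boolean function of the initial opinions and of the updates, and we compare the influences of these variables. Two ideas are borrowed from other fields. The first one, due to Aizenman and Grimmett \cite{AG} in percolation, is to compare two kinds of pivotal variables through local modifications. The second one, which goes back to Kahn, Kalai and Linial \cite{KKL}, Friedgut \cite{friedgut} and Bourgain \cite{bourgain}, is that a function with bounded total influence cannot owe its variance to many variables that are individually unimportant. We use it in the form developed by Keevash, Lifshitz, Long and Minzer \cite{KLLM}.

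%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The majority rule in any dimension}
\label{sec:results}

Our starting point is Conjecture 1 of \cite{LN}.

\begin{conjc}[Lanchier and Neufer] --
\label{co:LN}
Let $d \geq 1$ and $x, y \in \Z^d$. If $n$ is odd then, for every initial configuration, $P (\eta_t (x) \neq \eta_t (y)) \to 0$. If $n$ is even and opinion 1 initially has the majority in infinitely many hyperedges then $P (\eta_t (x) = 0) \to 0$.
\end{conjc}

In support of the first part, Theorem 5 of \cite{LN} computes the drift of the size of a finite cluster with a regular boundary when $d = 2$ and $n = 3$, and a heuristic argument then suggests that finite clusters disappear. Our first theorem proves that they do, for all shapes and dimensions. The reason is that, when the rule is symmetric, two disjoint sets that evolve with the same updates stay disjoint, so the translates of a box that tile the lattice have no room to grow on average.

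\begin{theor} --
\label{th:finite}
Let $d \geq 1$ and $n \geq 2$. Assume that all the vertices with opinion 0 initially belong to a finite rectangular box $B$. Then opinion 0 dies out almost surely, and
$$ E \card \{x : \eta_t (x) = 0\} \ \leq \ \card B \quad \hbox{for all} \ t \geq 0. $$
When $n$ is odd, the same holds with opinion 1 in place of opinion 0.
\end{theor}

Our main result concerns the second part of the conjecture. By the \emph{product measure with density $p$}, we mean that the vertices independently have opinion~1 with probability $p$. By the \emph{model with bias $q \in [0, 1]$}, we mean the process in which each tie is settled independently in favor of opinion~1 with probability $(1 + q)/2$. The majority rule model is the case $q = 1$.

\begin{theor} --
\label{th:even}
Let $d \geq 1$ and let $n$ be even. There exists $p_0 < 1/2$ such that, for the majority rule model starting from the product measure with any density $p \geq p_0$,
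$$ \lim_{t \to \infty} P (\eta_t (x) = 0) \ = \ 0 \quad \hbox{for all} \ x \in \Z^d. $$
The same holds for the model with any bias $q > 0$, for some $p_0 = p_0 (n, d, q) < 1/2$.
\end{theor}

The theorem covers the whole range of $n$ and $d$ in the second part of the conjecture. The condition $q > 0$ cannot be removed, since the density $1/2$ is preserved when $q = 0$. On the other hand, our assumption on the initial configuration is stronger than the one in the conjecture. Outside the cases treated in \cite{LN}, we do not know whether opinion~1 wins from every positive density. We also do not prove clustering for odd $n$.

Here is an outline of the proof. Let $p = 1/2$. Whatever the realization of the updates, the origin has opinion~1 at time $t$ with conditional probability at least $1/2$. It is therefore enough to prove that this opinion is asymptotically determined by the updates alone, because it can then only be~1. The total influence of the ties is the derivative in $q$ of a probability, so it is bounded along a sequence of times for some bias smaller than the given one. We deduce that the updates in a certain long time window can be resampled without much effect on the opinion of the origin. But the discrepancy created by changing one initial opinion is unlikely to survive a long window of fresh updates, and a hypercontractive inequality then shows that the initial configuration is forgotten.

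The main difficulty is to compare the influence of the updates with that of the ties. It takes several updates to create a tie, and in continuous time there may be very little room to insert them next to a pivotal update. Lemmas \ref{lem:surgery}, \ref{lem:FKG} and \ref{lem:sublinear} deal with this point.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{th:finite} (finite clusters)}
\label{sec:finite}

We begin with a graphical construction \cite{harris} of the model with bias $q$, which is used throughout the article. Let $\omega$ be a Poisson process on $\Z^d \times (0, \infty) \times h_0 \times \{0, 1\}$ whose intensity $dz$ is the product of the counting measure, the Lebesgue measure, the uniform distribution and the Bernoulli distribution with parameter $q$. A point $z = (x, s, u, \chi)$ is an \emph{update} of $h_x$ at time $s$, with \emph{leader} $x + u$ and \emph{coin} $\chi$. It writes on all of $h_x$ the opinion that has a strict majority in $h_x$ if there is one, and the opinion $\max (\chi, \eta_{s-} (x + u))$ otherwise. The next two properties hold for each update, and hence for the process.
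\begin{enumerate}
\item[(M)] $\eta_t$ is a nondecreasing function of the initial configuration and of the coins.
\item[(S)] If all the coins are 0, exchanging the two opinions at time 0 exchanges them at all times.
\end{enumerate}

A \emph{chain} is a sequence of updates with increasing times in which consecutive hyperedges intersect. We write $(y, s) \to (y', s')$ if $y = y'$ or if some chain in the time interval $(s, s']$ has $y$ in its first hyperedge and $y'$ in its last one. For sets of vertices, the same notation means that this holds for some choice of their elements. A change of opinion at $(y, s)$ can affect $(y', s')$ only if $(y, s) \to (y', s')$. Each hyperedge meets at most $\kappa = (2n)^d$ hyperedges, so the probability that a chain of $k$ updates starts, or ends, at a given vertex within a time interval of length $s$ is at most
\begin{equation}
\label{eq:chain}
(\kappa s)^k / k! \ \leq \ e^{-k} \quad \hbox{for} \ k \geq e^2 \kappa s.
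\end{equation}
It follows that, for a constant $C$ depending on $n$ and $d$,
\begin{equation}
\label{eq:cone}
\sum_y \, P ((0, 0) \to (y, s)) \ = \ \sum_y \, P ((y, 0) \to (0, s)) \ \leq \ C (1 + s)^d.
\end{equation}
A \emph{word} is a finite sequence of \emph{letters} $(x, u, \chi)$. It acts on configurations by performing the corresponding updates in order.

\begin{lemma} --
\label{lem:paint}
Let $x_0, \ldots, x_k$ be a nearest neighbor path. There is a word with hyperedges $h_{x_1}, \ldots, h_{x_k}$ and all coins equal to 0 such that, for $b = 0, 1$ and every configuration equal to $b$ on $h_{x_0}$, all its letters write $b$.
\end{lemma}
\begin{proof}
The set $h_{x_{j - 1}} \cap h_{x_j}$ contains at least half of $h_{x_j}$. It suffices to take the leader of the $j$th letter in this set.
\end{proof}

We refer to this word as \emph{painting} along the path.

\begin{lemma} --
\label{lem:coalesce}
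Let $q < 1$. Construct two processes from $\omega$, with initial configurations independent of $\omega$, and let $\Delta_t$ be the set where they differ at time $t$. If $\liminf_{t \to \infty} E \card \Delta_t < \infty$ then, almost surely, $\Delta_t$ is empty for all large $t$.
\end{lemma}
\begin{proof}
Assume that $\card \Delta_t \leq m$ and let $y \in \Delta_t$. One of the disjoint hyperedges $h_{y + jne_1}$, $0 \leq j \leq m$, misses $\Delta_t$. Update it with coin 0 and paint along the segment from $y + jne_1$ to $y$. Each of these letters writes the same opinion in both processes, so they remove the discrepancy at $y$ and create no other. Doing this for each $y$ in turn gives a word of length at most $m (mn + 1)$. With probability at least some $c (m) > 0$, the updates in $(t, t + 1]$ that meet the hyperedges of this word spell exactly this word, and then $\Delta_{t + 1}$ is empty.

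By Fatou's lemma, $\liminf_j \card \Delta_{t_j} < \infty$ almost surely for some deterministic sequence $t_j \to \infty$. Hence the conditional probability, given the past up to time $t_j$, that the processes eventually agree does not tend to zero. L\'evy's zero-one law concludes.
\end{proof}

For $A \subset \Z^d$, let $\zeta_t^A$ be the set of vertices with opinion~0 at time $t$ when this set is initially $A$ and all the coins are replaced by 0. By (M), it contains the set of vertices with opinion~0 in the model with any bias, as soon as this is true at time 0.

\begin{lemma} --
\label{lem:disjoint}
If $A$ and $A'$ are disjoint then $\zeta_t^A$ and $\zeta_t^{A'}$ are disjoint for all $t$.
\end{lemma}
\begin{proof}
By (M) and (S), we have $\zeta_t^{A'} \subset \zeta_t^{\Z^d \setminus A} = \Z^d \setminus \zeta_t^A$.
\end{proof}

Now, let $\mathcal L$ be a subgroup of $\Z^d$ such that the boxes $B + w$, $w \in \mathcal L$, form a partition of the lattice. Translation invariance and Lemma \ref{lem:disjoint} give
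$$ E \card \zeta_t^B \ = \ \sum_{y \in B} \ \sum_{w \in \mathcal L} P (y - w \in \zeta_t^B) \ = \ \sum_{y \in B} \ \sum_{w \in \mathcal L} P (y \in \zeta_t^{B + w}) \ \leq \ \card B. $$
Lemma \ref{lem:coalesce} with $q = 0$, applied to the processes starting from $\Z^d \setminus B$ and from $\Z^d$, shows that $\zeta_t^B$ is eventually empty. This proves Theorem \ref{th:finite} for opinion~0. The statement for opinion~1 and odd $n$ follows by symmetry.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{th:even} (comparison of the influences)}
\label{sec:influences}

From now on, $n$ is even and $q_* \in (0, 1]$ is the bias for which we want to prove the theorem. The initial configuration $\xi$ is independent of $\omega$ and distributed according to the product measure with density $p$, and we assume that
\begin{equation}
\label{eq:range}
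1/4 \leq p \leq 1/2 \qquad \hbox{and} \qquad q_*/4 \leq q \leq 3 q_*/4.
\end{equation}
In this section, $c$ and $C$ are positive constants that depend only on $n$, $d$ and $q_*$, and may change from line to line. We let $\F_s$ be the $\sigma$-algebra generated by $\xi$ and the updates up to time $s$, and $\G_s$ be the one generated by the updates after time $s$. Distances are measured in the supremum norm.

Fix $t \geq 1$ and set $f = \eta_t (0)$. For a vertex $y$ and a point $z = (x, s, u, \chi)$, let
$$ \nabla_y f \ = \ f (\xi \cup \{y\}, \omega) - f (\xi \setminus \{y\}, \omega) \qquad \hbox{and} \qquad D_z f \ = \ f (\xi, \omega + z) - f (\xi, \omega), $$
where $\omega + z$ is obtained by adding $z$ to $\omega$. In integrals with respect to $dz$, the letters $x$ and $s$ always denote the first two coordinates of $z$. A coin is \emph{pivotal} if changing it changes $f$. The influences of the initial opinions, of the coins and of the updates are
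$$ \begin{array}{rcl}
I_0 & = & \sum_y E \, \nabla_y f, \vspace{4pt} \\
I (r, r') & = & \hbox{expected number of updates in $(r, r']$ with a pivotal coin}, \vspace{4pt} \\
J (s) & = & \sum_x E \, |D_{(x, s, u, \chi)} f|,
\end{array} $$
where the last expectation includes an average over $u$ and $\chi$. Given everything but $\xi$ and the coins, $f$ is a nondecreasing function of finitely many bits, whose number has a finite mean by \eqref{eq:chain}. Russo's formula and dominated convergence show that $Ef$ is continuously differentiable, with
\begin{equation}
\label{eq:russo}
\partial_p \, Ef \ = \ I_0 \qquad \hbox{and} \qquad \partial_q \, Ef \ = \ I (0, t).
\end{equation}
Also, $J (s) \leq C (1 + t)^d$ by \eqref{eq:cone}. We use three standard facts about Poisson processes, for which we refer to \cite[Theorem 4.1]{LP}, \cite{LP2} and \cite[Theorem 20.4]{LP}, respectively.
\begin{enumerate}
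\item[(P1)] \emph{Mecke's formula.} For $G \geq 0$, we have $E \sum_{z \in \omega} G (z, \omega - z) = \int E \, G (z, \omega) \, dz$.
\item[(P2)] \emph{Covariance formula.} For bounded functions $F$ and $G$ of $\omega$,
$$ \cov (F, G) \ = \ \int E \, [E (D_z F \, | \, \F_s) \, E (D_z G \, | \, \F_s)] \, dz. $$
\item[(P3)] \emph{Harris--FKG inequality.} Two bounded functions that are nondecreasing in one Poisson process and nonincreasing in another, independent, Poisson process have a nonnegative covariance. By conditioning, this extends to functions that are also nondecreasing in $\xi$.
\end{enumerate}

We first describe the local modification that puts a whole box under the control of one coin. Let $Q_x = x + [-4n, 4n]^d$. A letter or an update is \emph{inside} a set if its hyperedge is contained in this set. We say that a hyperedge \emph{can write} $b$ if at least half of its vertices have opinion $b$. In this case, it does write $b$ for a suitable leader and coin 0. A configuration is
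\begin{enumerate}
\item \emph{split at $x$} if, for both $b = 0$ and $b = 1$, some $h_y$ with $|y - x| \leq 2n$ can write $b$;
\item \emph{live at $x$} if some word inside $Q_x$, possibly empty, leads to a tie in a hyperedge contained in $Q_x$.
\end{enumerate}
Both properties depend only on the opinions in $Q_x$.

\begin{lemma} --
\label{lem:word}
A configuration that is split at $x$ is live at $x$. Moreover, there is an integer $M = M (n, d)$ with the following property. For every configuration that is live at $x$, there is a word inside $Q_x$, with length at most $M$ and one marked letter, after which all the vertices of $Q_x$ have the opinion given by the coin of the marked letter, for both values of this coin.
\end{lemma}
\begin{proof}
Assume that the configuration is split at $x$. The hyperedge $h_{x + 3ne_1}$ can write some opinion $b$, and some $h_y$ with $|y - x| \leq 2n$ can write $1 - b$. These hyperedges are disjoint. Write these opinions on them, and paint along a shortest path from $x + 3ne_1$ to $y + ne_1$. This takes place inside $Q_x$ and does not touch $h_y$, so it leaves a tie in $h_{y + (n/2) e_1}$.

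Starting from a live configuration, first create a tie. Then update the tied hyperedge with a leader of opinion~0, so that this letter writes its coin, and mark this letter. Finally, paint all of $Q_x$. The length is bounded because there are finitely many configurations on $Q_x$.
\end{proof}

Let $B$ be a finite set of vertices and $0 \leq r \leq r' \leq t$. Let $f^b$ be the value of $f$ when the vertices of $B$ are given opinion $b$ at time $r$ and are held at $b$ until time $r'$, the updates acting as usual on the other vertices. Then $f^0 \leq f \leq f^1$, and we call the region $B \times [r, r']$ \emph{pivotal} if $f^0 \neq f^1$. A region that contains a pivotal region is pivotal. Note also that
\begin{equation}
\label{eq:inside}
\hbox{$f^0$ and $f^1$ do not depend on the updates inside $B$ during $(r, r']$.}
\end{equation}
Define the event
$$ \Pi (x, r) \ = \ \{\eta_r \ \hbox{is live at $x$ and $Q_x \times \{r\}$ is pivotal}\}. $$
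For $0 < \delta \leq 1$, the \emph{$\delta$-cluster} of $(x, r)$ is the union of the chains in the time interval $(r, r + \delta)$ whose first hyperedge meets $Q_x$. Let $m_{\delta} (x, r)$ be the number of updates in this cluster.

\begin{lemma} --
\label{lem:surgery}
For all $0 < \delta \leq 1$ and $0 \leq r \leq t - 1$,
$$ \sum_x \, E \, [2^{- m_{\delta} (x, r)} \, \ind_{\Pi (x, r)}] \ \leq \ C \, \delta^{-M} \, I (r, r + 1). $$
\end{lemma}
\begin{proof}
The first step is to make room for the word of Lemma \ref{lem:word}. Postpone each update of the $\delta$-cluster from its time $r + s$ to the time $r + (\delta + s)/2$. An update in $(r, r + \delta)$ that is not in the cluster precedes all the updates of the cluster that it meets, and still does afterwards. Thus the order of any two updates with intersecting hyperedges is preserved, and so are the event $\Pi (x, r)$ and the set of updates that form the cluster. In particular, the transformation is one-to-one. Its Jacobian is $2^{- m_{\delta} (x, r)}$. Letting $\omega_0$ be the set of updates that meet $Q_x$ during $(r, r + \delta/2]$, we get
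\begin{equation}
\label{eq:room}
E \, [2^{- m_{\delta} (x, r)} \, \ind_{\Pi (x, r)}] \ \leq \ P (\Pi (x, r) \ \hbox{and} \ \omega_0 = \varnothing).
\end{equation}
To justify the change of variables, restrict to the event that the cluster is inside a large box and condition on the updates that are not inside this box. Given their number, the times of the other updates in $(r, r + \delta)$ are independent and uniform. Then let the box grow.

The right-hand side of \eqref{eq:room} is at most the probability that $\Pi (x, r)$ holds for $(\xi, \omega - \omega_0)$. Condition on a value of $(\xi, \omega - \omega_0)$ for which it does. With probability at least $c \, \delta^M$, the independent process $\omega_0$ spells the word that Lemma \ref{lem:word} associates with $\eta_r$. The other updates in $(r, r + \delta/2]$ do not meet $Q_x$, so they commute with this word, and the coin of the marked letter is pivotal. The lemma follows by summing over $x$, since an update is inside $Q_x$ for at most $C$ values of $x$.
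\end{proof}

An update can matter at a place where no tie can be created, for instance by erasing an isolated opinion that would have been counted later. We attribute its influence to a later time. For $z = (x, s, u, \chi)$, let
$$ \sigma \ = \ \sigma (x, s) \ = \ \inf \, \{r \geq s : \eta_r \ \hbox{is split at} \ x\}, $$
and let $\eta'$ be the process constructed from $\omega + z$.

\begin{lemma} --
\label{lem:wait}
Assume that $\sigma > s$. Then some opinion $b$ has a strict majority in $h_x$ throughout $[s, \sigma)$, and the following hold.
\begin{enumerate}
\item[(a)] All the updates that meet $h_x$ during $(s, \sigma]$ write $b$ and, for finite $r \in [s, \sigma]$, the configuration $\eta'_r$ is obtained from $\eta_r$ by writing $b$ on $h_x$.
\item[(b)] If $\sigma$ is finite then it is the time of an update inside $Q_x$, and $\eta'_{\sigma}$ is split at $x$.
\end{enumerate}
\end{lemma}
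\begin{proof}
At each time in $[s, \sigma)$, one opinion has a strict majority in all the $h_y$ with $|y - x| \leq 2n$. This opinion $b$ does not change with time, because no update meets all these hyperedges. Hence $z$ and the updates of these hyperedges during $(s, \sigma]$ write $b$, and (a) follows.

If $\sigma$ is finite, the configuration becomes split through an update that writes $1 - b$ on some $h_{y'}$, so $|y' - x| > 2n$. This update meets a hyperedge $h_y$ with $|y - x| \leq 2n$ that can write $1 - b$ in $\eta_{\sigma}$. Since $|y - y'| < n$, the hyperedge $h_{y'}$ is contained in $Q_x$ and $h_y$ is disjoint from $h_x$. By (a), in the configuration $\eta'_{\sigma}$, the hyperedge $h_y$ can write $1 - b$ while $h_x$ can write $b$.
\end{proof}

\begin{lemma} --
\label{lem:charge}
Let $W (x, r) \geq 0$ be a weight that depends only on $x$, $r$ and the updates after time $r$. Then
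$$ \int E \, [\, |D_z f| \, W (x, \sigma) \, \ind \{\sigma \leq t\}] \, dz \ \leq \ C \, \sum_x \int_0^t E \, [W (x, r) \, \ind_{\Pi (x, r)}] \, dr. $$
\end{lemma}
\begin{proof}
If $\sigma = s$ and $D_z f \neq 0$ then $\Pi (x, s)$ holds, so the part $\sigma = s$ of the integral satisfies the bound. Assume now that $s < \sigma \leq t$ and $D_z f \neq 0$, and let $w$ be the update at time $\sigma$.

By Lemma \ref{lem:wait} (b), the configuration $\eta'_{\sigma -}$ is live at $x$. Also, $\eta_{\sigma}$ and $\eta'_{\sigma}$ agree with $\eta'_{\sigma -}$ outside $Q_x$ and lead to different values of $f$. Hence $\Pi (x, \sigma)$ holds for $\omega + z - w$. In addition, $z$ is the last update of $h_x$ before $w$ in $\omega + z$, since otherwise Lemma \ref{lem:wait} (a) would give $\eta_{\sigma} = \eta'_{\sigma}$. Thus $z$ can be recovered from $\omega + z$, $x$ and $w$. By (P1), the part $\sigma > s$ of the integral is therefore at most
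$$ \sum_x \, E \, \sum_w \, W (x, r_w) \, \ind \{\Pi (x, r_w) \ \hbox{holds for} \ \omega - w\}, $$
where $w$ ranges over the updates of $\omega$ inside $Q_x$ with time $r_w \leq t$. A second application of (P1) completes the proof.
\end{proof}

Combining these lemmas, we can bound the effect of resampling a time window. It is essential that the constant does not depend on the length of the window.

\begin{lemma} --
\label{lem:window}
Let $0 \leq S < T \leq t - 1$ and $g = E (f \, | \, \F_S \vee \G_{T + 1})$. Then
$$ E (f - g)^2 \ \leq \ C \, \bigg( I (S, T + 1) + J (T) + \int_T^{T + 1} J (s) \, ds \bigg). $$
\end{lemma}
\begin{proof}
Let $\HH_s = \F_s \vee \G_{T + 1}$. Applying (P2) to the updates in $(S, T + 1]$, conditionally on everything else, gives
$$ E (f - g)^2 \ = \ \int_{S < s \leq T + 1} E \, [E (D_z f \, | \, \HH_s)^2] \, dz. $$
The times $s > T$ contribute at most $\int_T^{T + 1} J (s) \, ds$. For $s \leq T$, we treat separately the events $\sigma \leq T$ and $\sigma > T$, at the cost of a factor of two.

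When a cluster has $k$ updates, it gains a new one at rate at most $C (k + 1)$. By comparison with a Yule process, $m_{\delta} (x, r) + 1$ is dominated by a geometric random variable with success probability $e^{- C \delta}$. We can thus fix $\delta = \delta (n, d) \leq 1$ such that $E \, 2^{m_{\delta} (x, r)} \leq C$. Given $\HH_s$, the updates in $(s, T + 1]$ form a Poisson process for which $\sigma$ is a stopping time, so
$$ E \, (2^{m_{\delta} (x, \sigma)} \, \ind \{\sigma \leq T\} \, | \, \HH_s) \ \leq \ C. $$
By the Cauchy--Schwarz inequality,
$$ E \, (|D_z f| \, \ind \{\sigma \leq T\} \, | \, \HH_s)^2 \ \leq \ C \, E \, (|D_z f| \, 2^{- m_{\delta} (x, \sigma)} \, \ind \{\sigma \leq T\} \, | \, \HH_s). $$
Lemma \ref{lem:charge} with $W (x, r) = 2^{- m_{\delta} (x, r)} \, \ind \{S \leq r \leq T\}$, followed by Lemma \ref{lem:surgery}, shows that these terms contribute at most $C \int_S^T I (r, r + 1) \, dr \leq C \, I (S, T + 1)$.

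Finally, let $z' = (x, T, u, \chi)$. If $\sigma > T$ and $D_z f \neq 0$ then, by Lemma \ref{lem:wait}, the hyperedge $h_x$ is not updated during $(s, T]$, and $D_{z'} f = D_z f$. Using again the Cauchy--Schwarz inequality,
$$ E \, (|D_z f| \, \ind \{\sigma > T\} \, | \, \HH_s)^2 \ \leq \ e^{- (T - s)} \, E \, (|D_{z'} f| \, | \, \HH_s). $$
These terms contribute at most $J (T)$.
\end{proof}

Lemma \ref{lem:surgery} says little when the cluster is large. To handle this case, we bound the probability that a region is pivotal by the influence of its past.

\begin{lemma} --
\label{lem:FKG}
Let $B$ be a finite set and $0 \leq r \leq r' \leq t$. Assume that, for $b = 0, 1$, the process is equal to $b$ on all of $B \times [r, r']$ with probability at least $\gamma > 0$. Then
$$ \sum_x \, P ((x + B) \times [r, r'] \ \hbox{is pivotal}) \ \leq \ \frac{C \card B}{\gamma} \, (1 + r')^d \, \bigg( I_0 + \int_0^{r'} J (s) \, ds \bigg). $$
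\end{lemma}
\begin{proof}
Fix a translate $B'$ of $B$, define $f^0$ and $f^1$ from the region $B' \times [r, r']$, and let $A_b$ be the event that $\eta$ is equal to $b$ on this region. We claim that
\begin{equation}
\label{eq:FKG}
E f^1 \ \leq \ E (f \, | \, A_1) \qquad \hbox{and} \qquad E f^0 \ \geq \ E (f \, | \, A_0).
\end{equation}
Each of these four numbers depends only on the law of one process, with or without holding, so we are free to use another construction. Take two independent copies $\omega^+$ and $\omega^-$ of $\omega$. Perform the updates of $\omega^+$ only when they write 1, and those of $\omega^-$ only when they write 0. The transition rates are unchanged. Moreover, all the opinions, with or without holding, are nondecreasing in $\xi$ and $\omega^+$ and nonincreasing in $\omega^-$. Since $f^b = f$ on $A_b$, the claim follows from (P3).

Returning to the original construction, we deduce from \eqref{eq:FKG} that
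$$ P (f^0 \neq f^1) \ = \ (E f^1 - Ef) + (Ef - E f^0) \ \leq \ \gamma^{-1} \, (|\cov (f, \ind_{A_1})| + |\cov (f, \ind_{A_0})|). $$
Changing $\xi (y)$ can affect $A_b$ only if $(y, 0) \to (B', r')$, an event independent of $\xi$. Adding $z$ can affect $A_b$ only if $s \leq r'$ and $(h_x, s) \to (B', r')$, an event independent of $\F_s$. Revealing the initial opinions one at a time, and then applying (P2) conditionally on $\xi$, we get
$$ |\cov (f, \ind_{A_b})| \ \leq \ \sum_y \, P ((y, 0) \to (B', r')) \, E \, \nabla_y f \ + \int_{s \leq r'} P ((h_x, s) \to (B', r')) \, E \, |D_z f| \, dz. $$
It remains to sum over the translates $B'$ using \eqref{eq:cone}.
\end{proof}

The last lemma of this section shows that a loss of initial density can be compensated by a gain of bias, uniformly in time.

\begin{lemma} --
\label{lem:AG}
There is a constant $C_1 = C_1 (n, d, q_*) \geq 1$ such that $I_0 \leq C_1 \, I (0, t)$.
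\end{lemma}
\begin{proof}
The box $B = [-5n, 5n]^d$ contains all the hyperedges that meet $Q_0$. For $0 < \delta \leq 1$, let
$$ \Gamma \ = \ \sum_x \, P ((x + B) \times [0, \delta] \ \hbox{is pivotal}), $$
which is finite by \eqref{eq:cone}. By \eqref{eq:inside}, we have $J (s) \leq \Gamma$ for $s \leq \delta$. Lemma \ref{lem:FKG} applies with $\gamma = c$ and gives $\Gamma \leq C (I_0 + \delta \Gamma)$. Hence $\Gamma \leq C I_0$ for all small $\delta$.

If $\nabla_x f = 1$ then $Q_x \times \{0\}$ is pivotal. If $m_{\delta} (x, 0) \geq 1$ then there is an update inside $x + B$ before time $\delta$. Using \eqref{eq:inside} again, we obtain
$$ I_0 \ \leq \ \sum_x \, P (Q_x \times \{0\} \ \hbox{is pivotal and} \ m_{\delta} (x, 0) = 0) \ + \ C \delta \, \Gamma. $$
Fix $\delta$ so small that the last term is at most $I_0 / 2$. The event in the sum is independent of the initial opinions in $Q_x$, and $\xi$ is live at $x$ with probability at least $c$. By Lemma \ref{lem:surgery}, the sum is at most $C \, I (0, 1)$.
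\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{th:even} (loss of memory)}
\label{sec:memory}

Let $\rho_t (p, q) = P (\eta_t (0) = 0)$, which is nonincreasing in $p$ and in $q$ by (M). The main step is to prove that
\begin{equation}
\label{eq:goal}
\lim_{t \to \infty} \rho_t (1/2, q_*/2) \ = \ 0.
\end{equation}
We argue by contradiction, and assume that $\rho_t (1/2, q_*/2)$ is bounded away from zero along a sequence of times tending to infinity. Set $p = 1/2$. By \eqref{eq:russo}, the integral of $I (0, t)$ over $q \in [q_*/4, q_*/2]$ is at most one. By Fatou's lemma, there is a value of $q$ in this interval for which $I (0, t)$ is bounded along a subsequence. We fix this $q$ and write $\rho_t = \rho_t (1/2, q)$. Using Lemma \ref{lem:AG} and a diagonal extraction, we find a sequence $\TT$ of times tending to infinity such that
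\begin{equation}
\label{eq:bounded}
\rho_t \geq c \quad \hbox{and} \quad I_0 + I (0, t) \leq C \quad \hbox{for all} \ t \in \TT,
\end{equation}
and such that, as $t \to \infty$ along $\TT$,
\begin{equation}
\label{eq:limit}
I (j, j + 1) \to \iota_j \quad \hbox{for all integers} \ j \geq 0, \quad \hbox{where} \quad \sum_j \iota_j < \infty.
\end{equation}
From now on, constants may also depend on $q$ and $\TT$, but not on $t \in \TT$. We first show that, under our assumption, neither opinion can become very rare.

\begin{lemma} --
\label{lem:rare}
There is an integer $a = a (n, d)$ with the following property. For every finite box $B$, there is $c_B > 0$ such that
$$ P (\eta \ \hbox{is equal to $b$ on} \ B \times [r, r + 1]) \ \geq \ c_B \, (1 + r)^{-a} \quad \hbox{for all} \ r \geq 0 \ \hbox{and} \ b = 0, 1. $$
\end{lemma}
\begin{proof}
We first prove that $\rho_s \geq c s^{-d}$ for all large $s$. Otherwise, $s^d \rho_s \to 0$ along some sequence $s \to \infty$. Partition the lattice into cubes of side $\ell = n \lceil e^2 \kappa s \rceil$. Call a cube good if $\eta_s$ is equal to 1 on it and every chain in $(0, s]$ whose last hyperedge meets it stays inside the union of this cube and the $3^d - 1$ cubes around it. Call it bad otherwise. By \eqref{eq:chain}, a cube is bad with probability at most $\ell^d (\rho_s + e^{-s})$, which tends to zero along the sequence. The status of a cube depends only on the initial opinions in this union and on the updates that meet it. The range of dependence, counted in cubes, is thus bounded uniformly in $s$.

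Liggett, Schonmann and Stacey \cite{LSS} proved that, for a given range of dependence and a given integer $k$, a random subset of $\Z^d$ with small enough marginals is dominated by the product measure with density $1/k$. Color the cubes independently and uniformly with $k$ colors, and let $A_1, \ldots, A_k$ be the sets of vertices of each color. For a suitable $s$, the set of vertices with opinion~0 at time $s$ is then dominated by $A_1$. By the Markov property and Lemma \ref{lem:disjoint},
$$ \rho_{s + r} \ \leq \ P (0 \in \zeta_r^{A_1}) \ = \ \frac{1}{k} \, \sum_{j = 1}^k \, P (0 \in \zeta_r^{A_j}) \ \leq \ \frac{1}{k} \quad \hbox{for all} \ r \geq 0. $$
Since $k$ is arbitrary, this contradicts \eqref{eq:bounded}.

We also have $\rho_s \leq 1/2$ by (M) and (S), so $P (\eta_s (0) = b) \geq c s^{-d}$ for both opinions. Let $r$ be large, $s = r - 1$ and $\tau = (d + 1) \log r$. With probability at least $c s^{-d} - e^{- \tau} \geq c r^{-d} / 2$, some update in $(s - \tau, s]$ writes $b$ on a hyperedge containing the origin. After the first such update, with probability at least $e^{- \kappa \tau}$, no update meets this hyperedge until time $s$. Then, with a probability bounded from below in terms of $B$, opinion $b$ is painted over $B$ during $(s, r)$ and no other update meets the hyperedges involved until time $r + 1$. This proves the lemma for large $r$ with $a = d + \kappa (d + 1)$. For bounded $r$, it suffices that $\xi$ be equal to $b$ on $B$ and that no update meet $B$ until time $r + 1$.
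\end{proof}

The next lemma provides times $T$ at which the last two terms in Lemma \ref{lem:window} are small.

\begin{lemma} --
\label{lem:sublinear}
For all $t \in \TT$ and $S \geq 0$, we have $\int_0^S J (s) \, ds \leq C \sqrt{1 + S}$.
\end{lemma}
\begin{proof}
Let $v (s) = (1 + s)^{-1/2}$ and $X = \int_0^t v (s) J (s) \, ds$, which is finite. Since $J$ vanishes after time $t$, it suffices to prove that $X \leq C$. We start by showing that
\begin{equation}
\label{eq:X}
X \ \leq \ 1 + C \int_0^t v (r) \, \sum_x \, P (\Pi (x, r)) \, dr.
\end{equation}
If $\sigma > t$ and $D_z f \neq 0$ then, by Lemma \ref{lem:wait} (a), the origin belongs to $h_x$ and no update covers it during $(s, t]$. These points $z$ contribute at most $n^d \int_0^t \exp (- n^d (t - s)) \, ds \leq 1$ to $X$. Next, fix $\xi$, $\omega$, $x$ and $r \leq t$. The times $s < r$ with $\sigma (x, s) = r$ form an interval with endpoints $r_0 \leq r$ and $r$, on which $D_z f$ is constant by Lemma \ref{lem:wait} (a). Since
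$$ \int_{r_0}^r v (s) \, ds \ = \ \frac{2 (r - r_0)}{\sqrt{1 + r} + \sqrt{1 + r_0}} \ \leq \ 2 (r - r_0) \, v (r), $$
we may replace $v (s)$ by $2 v (\sigma)$ in the part $\sigma \leq t$ of $X$. Lemma \ref{lem:charge} with $W (x, r) = v (r)$ now gives \eqref{eq:X}.

By \eqref{eq:cone}, the times $r > t - 1$ contribute at most $C$ to \eqref{eq:X}. For $r \leq t - 1$, set
$$ K = 2M (a + d + 2), \qquad B = [-(K + 4) n, (K + 4) n]^d, \qquad \delta = \delta_0 \, (1 + r)^{-1/(2M)}, $$
where $\delta_0 \in (0, 1]$ will be chosen at the end. The constants below do not depend on $\delta_0$. By Lemma \ref{lem:surgery},
\begin{equation}
\label{eq:slow}
v (r) \sum_x \, P (\Pi (x, r), \ m_{\delta} (x, r) < K) \ \leq \ C \, 2^K \, v (r) \, \delta^{-M} I (r, r + 1) \ \leq \ C \, \delta_0^{-M} I (r, r + 1).
\end{equation}
If $m_{\delta} (x, r) \geq K$ then the first $K$ updates of the cluster are inside $x + B$. The probability that there are $K$ updates inside $x + B$ during $(r, r + \delta)$ is at most $(\delta \card B)^K$. By \eqref{eq:inside}, this event is independent of the event that $(x + B) \times [r, r + 1]$ is pivotal, which contains $\Pi (x, r)$. Lemmas \ref{lem:FKG} and \ref{lem:rare}, together with the bound $\int_0^{r + 1} J (s) \, ds \leq X \sqrt{2 + r}$, imply that
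\begin{equation}
\label{eq:fast}
\begin{array}{rcl}
\displaystyle v (r) \sum_x \, P (\Pi (x, r), \ m_{\delta} (x, r) \geq K) & \leq & C \, \delta^K (1 + r)^{a + d} \, (I_0 + X) \\
& = & C \, \delta_0^K (1 + r)^{-2} \, (I_0 + X).
\end{array}
\end{equation}
Inserting \eqref{eq:slow} and \eqref{eq:fast} in \eqref{eq:X}, we get
$$ X \ \leq \ C + C \, \delta_0^{-M} I (0, t) + C \, \delta_0^K \, (I_0 + X). $$
Choose $\delta_0$ such that $C \delta_0^K \leq 1/2$. Then \eqref{eq:bounded} shows that $X$ is bounded.
\end{proof}

We now look at the effect of one initial opinion. Let $\Delta_r$ be the set where the processes starting from $\xi \cup \{0\}$ and $\xi \setminus \{0\}$ differ at time $r$. Fix integers $S, k \geq 1$, and let $\omega_y$ be the set of updates of $h_y$ up to time $S$. Consider all the ways of replacing the pairs $(\xi (y), \omega_y)$ by deterministic values for $y$ in a deterministic set $Y$ of at most $k$ vertices. Let $\alpha (r)$ be the supremum of $P (\Delta_r \neq \varnothing)$ over these replacements.

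\begin{lemma} --
\label{lem:uniform}
For all $S$ and $k$, we have $\alpha (r) \to 0$ as $r \to \infty$.
\end{lemma}
\begin{proof}
Without replacement, translation invariance gives $E \card \Delta_t = I_0 \leq C$ for $t \in \TT$, so $\Delta_r$ is eventually empty by Lemma \ref{lem:coalesce}. The same holds at any other vertex. It also holds when finitely many initial opinions are prescribed, since this amounts to conditioning on an event of positive probability. Changing the opinions one at a time, we deduce that, almost surely,
\begin{equation}
\label{eq:finite}
\hbox{for all finite $A$, the processes starting from $\xi \cup A$ and $\xi \setminus A$ eventually agree.}
\end{equation}

The function $\alpha$ is nonincreasing. If the lemma fails, there are $\ep > 0$ and replacements on sets $Y_j$ for which $P (\Delta_j \neq \varnothing) \geq \ep$. Along a subsequence, $Y_j = Y \cup Y_j'$, where $Y$ is fixed and $Y_j'$ eventually misses every finite set. Let $B$ be the union of $h_0$ and of the hyperedges $h_y$, $y \in Y$. Fix $r \geq S$ and use the original updates to define the almost surely finite sets
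$$ A = \{y : (y, 0) \to (B, S)\}, \quad G = \{y : (B, 0) \to (y, r)\}, \quad G' = \{y : (y, 0) \to (G, r)\}. $$

Suppose first that the replacement is made only on $Y$. With the original updates, the processes starting from $\xi \cup A$ and $\xi \setminus A$ are constant on $B \times [0, S]$, so they are not affected by changing the updates inside $B$ up to time $S$. By (M), they bound from above and from below the two processes that define $\Delta$. Hence $\Delta_r \neq \varnothing$ implies the event $E_r$ that the processes starting from $\xi \cup A$ and $\xi \setminus A$ differ at time $r$.

Changing updates inside $B$ cannot enlarge $G$ or $G'$. Thus $\Delta_r \subset G$, and the opinions on $G$ at time $r$ are determined by the initial opinions in $G'$ and the updates inside $G'$. If the hyperedges $h_y$, $y \in Y_j'$, miss $G'$, both facts remain true after the replacement on $Y_j'$, which therefore does not change $\Delta_r$. This happens with probability tending to one as $j \to \infty$. We conclude that $P (E_r) \geq \ep$ for all $r \geq S$, which contradicts \eqref{eq:finite}.
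\end{proof}

The last ingredient is a version of the level inequality for global functions of Keevash, Lifshitz, Long and Minzer \cite{KLLM}. We include a proof because our variables are not discrete. Let $(X_e)$ be a countable family of independent random variables. Write $E_e$ for the average over $X_e$ alone, and $L_e = 1 - E_e$. For a finite set $U$ of indices, let $E_U$ and $L_U$ be the products of these operators over $e \in U$, and let $X_U = (X_e)_{e \in U}$. Every square integrable function has the orthogonal Hoeffding decomposition $\phi = \sum_U \phi_U$, where $\phi_U = L_U E (\phi \, | \, X_U)$, and $L_U \phi = \sum_{V \supset U} \phi_V$.

\begin{lemma} --
\label{lem:level}
Assume that $0 \leq \phi \leq 1$ and that $E (\phi \, | \, X_U) \leq \alpha$ almost surely whenever $\card U \leq k$. Then
$$ \sum_{\card U \leq k} E \, \phi_U^2 \ \leq \ 6^k \, \alpha^{1/3} \, E \phi. $$
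\end{lemma}
\begin{proof}
Replacing $\phi$ by its conditional expectations, we may assume that there are finitely many variables. Let $R = \prod_e (E_e + L_e / 2)$. We claim that, for every bounded function $\psi$ with values in a Hilbert space,
\begin{equation}
\label{eq:hyper}
E \, |R \psi|^4 \ \leq \ \sum_U \, E \, [E (|L_U \psi|^2 \, | \, X_U)^2].
\end{equation}
For one variable, write $\psi = \mu + Z$ with $\mu = E \psi$. Expanding the fourth power, and using the inequality $|\mu| |Z|^3 / 2 \leq |\mu|^2 |Z|^2 / 2 + |Z|^4 / 8$, we find
$$ \begin{array}{rcl}
E \, |\mu + Z/2|^4 & \leq & |\mu|^4 + \frac{3}{2} \, |\mu|^2 E |Z|^2 + \frac{1}{2} \, |\mu| \, E |Z|^3 + \frac{1}{16} \, E |Z|^4 \vspace{4pt} \\
& \leq & |\mu|^4 + 2 \, |\mu|^2 E |Z|^2 + E |Z|^4 \ \leq \ (E |\psi|^2)^2 + E |Z|^4,
\end{array} $$
which is \eqref{eq:hyper}. In general, let $R'$ be the product of the factors of $R$ with $e \neq 1$. The previous inequality gives
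$$ E \, |R \psi|^4 \ \leq \ E \, [(E_1 |R' \psi|^2)^2] + E \, |R' L_1 \psi|^4. $$
We use induction on the number of variables. In the first term, view $\psi$ as a function of the other variables with values in the Hilbert space of square integrable functions of $X_1$. This yields the terms of \eqref{eq:hyper} with $1 \notin U$. In the second term, apply the induction hypothesis for each value of $X_1$. This yields the terms with $1 \in U$, and proves the claim.

Now take $\psi = \sum_{\card U \leq k} \phi_U$. Then $L_U \psi = 0$ when $\card U > k$. When $\card U \leq k$, the functions $\phi_V$, $V \supset U$, are orthogonal conditionally on $X_U$, so
$$ E ((L_U \psi)^2 \, | \, X_U) \ \leq \ E ((L_U \phi)^2 \, | \, X_U) \ \leq \ 4^k \alpha. $$
The last inequality holds because $L_U \phi$ is a signed sum of the functions $E_V \phi$, $V \subset U$, and each of them satisfies $E ((E_V \phi)^2 \, | \, X_U) \leq E (\phi \, | \, X_{U \setminus V}) \leq \alpha$. Since also $\sum_U E (L_U \psi)^2 \leq 2^k E \psi^2$, we deduce from \eqref{eq:hyper} that $E (R \psi)^4 \leq 8^k \alpha \, E \psi^2$. By H\"older's inequality,
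$$ 2^{-k} \, E \psi^2 \ \leq \ E (\phi \, R \psi) \ \leq \ (E \phi)^{3/4} \, (8^k \alpha \, E \psi^2)^{1/4}. $$
Hence $(E \psi^2)^3 \leq 128^k \alpha \, (E \phi)^3$, and the lemma follows because $128 < 6^3$.
\end{proof}

We are now ready to reach a contradiction. Let $\ep > 0$. We choose parameters in the following order, and the constants $C$ below depend on none of them.
\begin{enumerate}
\item By \eqref{eq:limit}, take an integer $S \geq 1$ with $\sum_{j \geq S} \iota_j \leq \ep$. Then take an integer $k \geq \ep^{-1} \sqrt{1 + S}$.
\item By Lemma \ref{lem:uniform}, take an integer $r > \max (S, \ep^{-2})$ with $6^k \alpha (r)^{1/3} \leq \ep$.
\item By \eqref{eq:limit}, take $t \in \TT$ with $t \geq 2r + 1$ and $I (S, 2r + 1) \leq 2 \ep$.
\item By Lemma \ref{lem:sublinear} and averaging, take $T \in [r, 2r]$ with
$$ J (T) + \int_T^{T + 1} J (s) \, ds \ \leq \ \frac{2}{r} \int_0^{2r + 1} J (s) \, ds \ \leq \ C \ep. $$
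\end{enumerate}
Let $g = E (f \, | \, \F_S \vee \G_{T + 1})$. Lemma \ref{lem:window} gives
\begin{equation}
\label{eq:fg}
E (f - g)^2 \ \leq \ C \ep.
\end{equation}
Conditionally on $\G_{T + 1}$, we view $g$ as a function of the independent variables $\xi (y)$ and $\omega_y$, $y \in \Z^d$, and we write $g = \sum_U g_U$ for its Hoeffding decomposition. The expectations in the next displays also average over $\G_{T + 1}$. By Jensen's inequality, (P2) applied to each $\omega_y$, and Lemma \ref{lem:sublinear},
$$ \sum_U \, (\card U) \, E \, g_U^2 \ = \ \sum_e \, E (L_e g)^2 \ \leq \ \sum_e \, E (L_e f)^2 \ \leq \ I_0 + \int_0^S J (s) \, ds \ \leq \ C \sqrt{1 + S}. $$
By the choice of $k$, it follows that
\begin{equation}
\label{eq:high}
\sum_{\card U > k} E \, g_U^2 \ \leq \ C \ep.
\end{equation}

Next, fix a vertex $y$. The function $\nabla_y g = E (\nabla_y f \, | \, \F_S \vee \G_{T + 1})$ has values in $[0, 1]$. If $\nabla_y f = 1$ then the processes starting from $\xi \cup \{y\}$ and $\xi \setminus \{y\}$ differ at time $r$, an event independent of $\G_{T + 1}$. By translation invariance, $\phi = \nabla_y g$ therefore satisfies the assumption of Lemma \ref{lem:level} with $\alpha = \alpha (r)$, conditionally on $\G_{T + 1}$. If $e$ is the index of the variable $\xi (y)$ then $L_e g = (\xi (y) - 1/2) \, \nabla_y g$, and we obtain
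\begin{equation}
\label{eq:low}
\sum_{U \ni e, \ \card U \leq k} E \, g_U^2 \ \leq \ \sum_{\card U \leq k} E \, (\nabla_y g)_U^2 \ \leq \ \ep \, E \, \nabla_y f.
\end{equation}
The function $g - E (g \, | \, \omega)$ is the sum of the $g_U$ over the sets $U$ that contain the index of at least one initial opinion. Summing \eqref{eq:low} over $y$ and using \eqref{eq:bounded} and \eqref{eq:high}, we get $E (g - E (g \, | \, \omega))^2 \leq C \ep$. Setting $\theta = E (f \, | \, \omega)$ and using \eqref{eq:fg}, we conclude that
$$ E \, [\theta (1 - \theta)] \ = \ E (f - \theta)^2 \ \leq \ E (f - E (g \, | \, \omega))^2 \ \leq \ C \ep. $$

On the other hand, since $p = 1/2$, property (S) shows that $\theta$ would be equal to $1/2$ if all the coins were replaced by 0. By (M), we thus have $\theta \geq 1/2$, and
$$ \rho_t \ = \ E (1 - \theta) \ \leq \ 2 \, E \, [\theta (1 - \theta)] \ \leq \ C \ep. $$
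For small $\ep$, this contradicts \eqref{eq:bounded}. Hence \eqref{eq:goal} holds.

It remains to lower the initial density. The segment
$$ (p, q) \ = \ (1/2 - \lambda / C_1, \ q_*/2 + \lambda), \qquad 0 \leq \lambda \leq q_*/4, $$
lies in the region \eqref{eq:range}. By \eqref{eq:russo} and Lemma \ref{lem:AG}, the derivative of $Ef$ with respect to $\lambda$ is $I (0, t) - I_0 / C_1 \geq 0$ for all $t \geq 1$. Let $p_0 = 1/2 - q_*/(4 C_1)$. For all $p \geq p_0$,
$$ \rho_t (p, q_*) \ \leq \ \rho_t (p_0, 3 q_*/4) \ \leq \ \rho_t (1/2, q_*/2) \ \to \ 0 \quad \hbox{as} \ t \to \infty. $$
By translation invariance, this proves Theorem \ref{th:even} for the model with bias $q_*$. The choice $q_* = 1$ gives the majority rule model.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
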